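# On the Approximability of Red-Blue Points Separation with Prescribed Slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximability of separating red points from blue points by a minimum number of lines whose slopes belong to a fixed set. With $s\ge 2$ slopes, rounding a linear program gives ratio $s$. We show that ratio $s-\varepsilon$ is NP-hard for every set of $s$ rational slopes and every $\varepsilon>0$. The reduction is from Unique Games, whose NP-hardness was recently announced.

In particular, the known ratio $2$ for axis-parallel lines is optimal, and so is the ratio $d$ for axis-parallel hyperplanes in $\mathbb R^d$. The best previous lower bound was APX-hardness. Our bound also holds for separating all the points from one another, and it holds even if the algorithm may answer with lines of arbitrary slopes.

## 1 Introduction

Let $\mathcal R$ and $\mathcal B$ be finite sets of red and blue points in $\mathbb Q^d$. Consider a set of hyperplanes, none of which contains an input point. It *separates* $\mathcal R$ from $\mathcal B$ if no cell of its arrangement contains points of both colors. It *isolates* the points if no cell contains two of them.

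Fix a set $D$ of $s$ pairwise non-parallel nonzero vectors in $\mathbb Q^d$, and call a hyperplane *admissible* if it is orthogonal to a vector of $D$. The problem $D$-Red-Blue Separation asks for the fewest admissible hyperplanes that separate $\mathcal R$ from $\mathcal B$. The problem $D$-Point Separation asks for the fewest that isolate the points.

When $D$ is the standard basis, the first problem is Axis-Parallel Red-Blue Separation, also known as Optimal Discretization. It models the choice of the fewest thresholds on $d$ numerical attributes such that the discretized data still determine the class. It is NP-hard already in the plane [21]. Bonnet, Giannopoulos and Lampis [5] proved that, with unrestricted slopes, the planar problem is W[1]-hard in the number of lines. They asked about three restricted versions: axis-parallel lines, three slopes, and axis-parallel planes in $\mathbb R^3$. Kratsch et al. [19] showed that the first is fixed-parameter tractable.

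Much less is known about approximation. In 2005, Călinescu, Dumitrescu, Karloff and Wan [6] proved APX-hardness of the axis-parallel problems, and gave a $2$-approximation in the plane and a $d$-approximation in $\mathbb R^d$. To our knowledge, neither side has been improved since.

**Results.** We close this gap in every dimension and for every set of directions.

**Theorem 1.** *Fix $d,s\ge2$, a set $D$ of $s$ pairwise non-parallel nonzero vectors in $\mathbb Q^d$, and $\varepsilon>0$. Given $\mathcal R,\mathcal B\subseteq\mathbb Q^d$ and an integer $k$, it is NP-hard to distinguish between the following cases.*

- *YES: some set of at most $k$ admissible hyperplanes isolates the points.*
- *NO: no set of at most $(s-\varepsilon)k$ hyperplanes, admissible or not, separates $\mathcal R$ from $\mathcal B$.*

*This holds even if all the points lie in a two-dimensional plane and no admissible hyperplane contains two of them.*

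What we prove is a deterministic polynomial-time reduction from Unique Games (Theorem 3). Its NP-hardness was conjectured by Khot [16] and is the main theorem of the recent preprint [23], which we use as a black box. Without that preprint, our lower bounds hold under the Unique Games Conjecture.

**Corollary 2.** *Unless $\mathrm P=\mathrm{NP}$, the best constant approximation ratio achievable in polynomial time, both for separating red from blue and for isolating all points, is exactly*

1. *$2$ for axis-parallel lines in the plane;*
2. *$d$ for axis-parallel hyperplanes in $\mathbb R^d$, for each fixed $d\ge2$;*
3. *$s$ for lines in the plane with at most $s$ different slopes, for each fixed $s\ge2$, whether the slopes are prescribed rationals or are chosen by the algorithm.*

Theorem 1 is proved in Section 3. Section 4 recalls the matching algorithm and derives Corollary 2.

**Related work.** Axis-parallel separation is the special case of stabbing boxes by axis-parallel hyperplanes in which the boxes are spanned by all red-blue pairs. The ratios $2$ and $d$ come from the stabbing algorithm of Gaur, Ibaraki and Krishnamurti [11]. Ben-David et al. [4] gave matching integrality gaps for stabbing.

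The closest work to ours is by Elbassioni, Gajjala and Ray [9]. They used the strict-CSP framework of Kumar et al. [20], together with [23], to show that stabbing cubes in $\mathbb R^d$ is NP-hard to approximate within $d-\varepsilon$. That result does not cover separation, which is a real restriction: in the plane, stabbing is W[1]-hard [8] while separation is fixed-parameter tractable. Their construction also uses one dimension per direction. Our starting point, Proposition 8, is a robust form of their theorem and is proved with the same ideas. The new steps are Propositions 10 and 12, which carry the hardness into the plane with no loss in the ratio.

For exact algorithms for Optimal Discretization see [18], and for approximation algorithms with unrestricted slopes see [14].

## 2 Preliminaries

We write $[N]=\{1,\dots,N\}$. An *interval* of $[N]$ is a nonempty set of consecutive elements. The number $s\ge2$ is fixed throughout.

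**Track instances.** A *track instance of length $N$* consists of a finite set $T$ of *names* and a list of constraints. For each $i\in[s]$ and $t\in T$ there is a *track* $(i,t)$, which is a copy of $[N]$. A *constraint* is a tuple $(t_i,I_i)_{i\in[s]}$ of names $t_i$ and intervals $I_i$ of $[N]$. The instance is *aligned* if $I_1=\dots=I_s$ in every constraint.

A *selection* $X$ picks a set $X_{i,t}\subseteq[N]$ on every track. Its *cost* is $|T|^{-1}\sum_{i,t}|X_{i,t}|$. It *satisfies* a constraint if $X_{i,t_i}$ meets $I_i$ for some $i$, and it is *feasible* if it satisfies all constraints.

A *$(C,\gamma)$-lottery* is a random selection of expected cost at most $C$ that violates each constraint with probability at most $\gamma$. Lotteries appear only in the analysis.

**Unique Games.** An instance is a biregular bipartite graph with sides $U,W$ and a permutation $\pi_{uw}$ of $[R]$ on each edge. A labeling $\Lambda:U\cup W\to[R]$ satisfies the edge $uw$ if $\Lambda(u)=\pi_{uw}(\Lambda(w))$. We use the following form, which is equivalent to Khot's conjecture by Khot and Regev [17]; see also [3].

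**Theorem 3** ([23], [17]). *For every $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish between the following cases.*

- *YES: some labeling satisfies all edges incident to a set $W'\subseteq W$ with $|W'|\ge(1-\zeta)|W|$.*
- *NO: every labeling satisfies at most a $\zeta$ fraction of the edges.*

**Influences.** Let $(\Omega,\mu)$ be a finite probability space and $g:\Omega^R\to[0,1]$. The influence $\mathrm{Inf}_j(g)$ is the expected variance of $g$ when all coordinates but the $j$-th are fixed. It is at most $1$ and is convex in $g$. If $g=\sum_{S\subseteq[R]}g^{=S}$ is the orthogonal (Efron–Stein) decomposition, then $\sum_j\mathrm{Inf}_j(g)=\sum_S|S|\,\|g^{=S}\|_2^2$.

A distribution on $\Omega^s$ is *connected* if any two tuples of its support are joined by a path in the support that changes one entry at a time.

**Theorem 4** (Mossel [22, Theorem 1.14]). *Let $\nu$ be a connected distribution on $\Omega^s$ with all marginals equal to $\mu$, and let $\beta>0$. There are $\Gamma,\tau>0$ such that, for every $R$ and every $g:\Omega^R\to[0,1]$ with $\mathbb E g\ge\beta$ and all influences at most $\tau$,*
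$$\mathbb E_{(\omega^1,\dots,\omega^s)\sim\nu^R}\ \prod_{i=1}^s g(\omega^i)\ge\Gamma .$$

Mossel's hypothesis is that the correlations between complementary sets of entries are below $1$. This follows from connectivity, since a function of one set that equals a function of the other on the support must be constant.

**Hidden maps.** A *test* on $Y^r$ is a product $G=G_1\cdots G_r$, where $G_j:Y^r\to[0,1]$ does not depend on the $j$-th coordinate. A map $h:Y^r\to[Q]$ is *$\eta$-hidden* if, on a uniform input, its value is uniform and
$$\big|\mathbb E[G\mid h=t]-\mathbb E[G]\big|\le\eta$$
for all $t\in[Q]$ and all tests $G$.

The next two lemmas are standard, and we include their proofs. The first is a discrepancy bound in the style of Babai, Nisan and Szegedy [2]. The second is a dense model theorem [13, 7], proved by the weak regularity argument of [10].

**Lemma 5.** *Fix $\eta\in(0,1)$. Given a power of two $Q\ge2$, one can construct in time polynomial in $Q$ a set $Y$ with $|Y|\ge Q/\eta$ and, for each $r\in[s]$, an $\eta$-hidden map $h_r:Y^r\to[Q]$.*

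*Proof.* Let $F$ be the smallest field of characteristic two with $|F|\ge s(Q/\eta)^{2^s}$. Identify $[Q]$ with $\mathbb F_2^{\log_2Q}$, and let $\pi:F\to[Q]$ be a surjective linear map. Put $Y=F\times[Q]$ and
$$h_r\big((a_1,b_1),\dots,(a_r,b_r)\big)=\pi(a_1\cdots a_r)+b_1 .$$
This value is uniform. Let $\chi$ be a nontrivial character of $[Q]$ and $G$ a test. Applying the Cauchy–Schwarz inequality once for each coordinate removes the factors of $G$ and gives
$$|\mathbb E[\chi(h_r)G]|^{2^r}\le\mathbb E\,\chi\Big(\sum_{\omega\in\{0,1\}^r}h_r(y_1^{\omega_1},\dots,y_r^{\omega_r})\Big),$$
where the $y_j^0,y_j^1$ are independent and uniform in $Y$.

For $r=1$ the right side is $0$. For $r\ge2$ the sum equals $\pi\big(\prod_j(a_j^0+a_j^1)\big)$. The right side is then the probability that a product of $r-1$ uniform elements of $F$ vanishes, which is at most $s/|F|$. Hence $|\mathbb E[\chi(h_r)G]|\le\eta/Q$. Since $Q\mathbf 1_{h_r=t}-1=\sum_{\chi\ne1}\chi(t)\chi(h_r)$, the lemma follows. ∎

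**Lemma 6.** *For all $r\ge1$ and $\delta>0$ there is an $\eta>0$ with the following property. Let $h:Y^r\to[Q]$ be $\eta$-hidden, let $t\in[Q]$, and let $f$ map $Y^r$ to a finite set $\Sigma$. Then there are probability distributions $g(y,\cdot)$ on $\Sigma$, one for each $y\in Y^r$, such that for all $\sigma\in\Sigma$ and all tests $G$,*
$$\big|\mathbb E[G\,\mathbf 1_{f=\sigma}\mid h=t]-\mathbb E[G\,g(\cdot,\sigma)]\big|\le\delta .$$

*Proof.* The difference is affine in each factor of $G$, so it suffices to treat factors with values in $\{0,1\}$. Then $G$ is the indicator of a *cylinder intersection* $C=C_1\cap\dots\cap C_r$, where membership in $C_j$ does not depend on coordinate $j$. Write $\mathbb E_t$ for expectation conditioned on $h=t$.

We maintain a partition of $Y^r$ into cylinder intersections, starting with a single part. On each part, let $g(y,\cdot)$ be the law of $f$ conditioned on that part and on $h=t$. On a part that misses $\{h=t\}$, use any one distribution.

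While some $C$ and $\sigma$ satisfy $|\mathbb E_t[\mathbf 1_C(\mathbf 1_{f=\sigma}-g(\cdot,\sigma))]|>\delta/2$, refine the partition by $C_1,\dots,C_r$ and their complements. By Cauchy–Schwarz and orthogonality, this increases $\sum_\sigma\mathbb E_t[g(\cdot,\sigma)^2]$ by more than $\delta^2/4$. That quantity lies in $[0,1]$, so the process stops with at most $2^{4r/\delta^2}$ parts.

Each part meets $C$ in a cylinder intersection, on which $g$ is constant. So $\mathbb E_t[\mathbf 1_Cg(\cdot,\sigma)]$ and $\mathbb E[\mathbf 1_Cg(\cdot,\sigma)]$ differ by at most $\eta$ per part. Take $\eta=(\delta/2)2^{-4r/\delta^2}$. ∎

## 3 Hardness of approximation for prescribed slopes

The natural plan is to draw each track as a thin strip of parallel candidate lines, and each constraint as a red-blue pair placed where its $s$ strips cross. There are three obstacles.

First, every red point must be separated from every blue point, and not only from its partner. Second, for $s\ge3$, a segment in the plane cannot have $s$ arbitrary intervals as its projections. Third, $s$ given strips usually have no common point. We cannot bring them together with wire gadgets, because the lines spent on wires would dilute the ratio.

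We instead make many copies of each track and do not force the copies to agree. A Ramsey argument lets us use the same interval on all $s$ tracks of a constraint, and a horizontal segment realizes such a constraint. We then lay the strips along a projected $s$-dimensional grid, and use hidden maps to decide which track each strip carries. Every crossing holds at most one pair, so one extra line per strip separates all the unwanted pairs. From any separating set of lines we recover a lottery of almost the same normalized cost.

**Hard track instances.** Let $q\ge4s^2$, $N=q^2$ and $C_0=s^2q-2s^3$. A *box* is a tuple $(I_1,\dots,I_s)$ of intervals of $[N]$ with $\sum_i|I_i|=q$. Sets $X_1,\dots,X_s\subseteq[N]$ *hit* the box if $X_i$ meets $I_i$ for some $i$. The following is essentially the integrality gap of [4].

**Lemma 7.** *If $X_1,\dots,X_s$ hit every box, then $\sum_i|X_i|\ge C_0$.*

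*Proof.* If some $X_i=[N]$, then $|X_i|=q^2\ge C_0$. Otherwise, let $m_i\ge1$ be the largest size of an interval that $X_i$ misses. We have $\sum_im_i<q$, or else these intervals could be shrunk to a box that is not hit. Also $(|X_i|+1)(m_i+1)\ge N+1$. The inequality between the arithmetic and harmonic means gives
$$\sum_i(|X_i|+1)\ge \frac{s^2q^2}{q+s}\ge s^2(q-s).\qquad∎$$

**Proposition 8.** *For every $q\ge4s^2$ there is a $\gamma>0$ for which it is NP-hard to distinguish between the following cases, for track instances of length $q^2$.*

- *YES: there is a feasible selection of cost at most $s(q+3)$.*
- *NO: there is no $(s^2q-3s^3,\gamma)$-lottery.*

*Proof.* Let $\Omega=\mathbb Z_q\cup\{*\}$. To *erase* a word over $\Omega$ is to replace each of its letters by $*$ independently with probability $1/N$. Let $\mu$ be the law of a uniform element of $\mathbb Z_q$ erased once, and $\mu'$ its law when erased twice.

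For a box $\mathbf I=(I_1,\dots,I_s)$, put $c_i=\min I_i-\sum_{j<i}|I_j|$. Let $\nu_{\mathbf I}$ be the law of the tuple $(y+c_1,\dots,y+c_s)$, erased once, where $y$ is uniform in $\mathbb Z_q$. Its marginals are $\mu$. It is connected, because any entry can be changed to $*$.

Put $\beta=2^{-sN}/C_0$. Let $\Gamma,\tau$ be constants of Theorem 4 that work for the mean $\beta/2$ and all the $\nu_{\mathbf I}$. Take an instance of Theorem 3 with $\zeta<\min\{1/N,\ \beta\tau^2/(16N)\}$.

The set $T$ has $(qN^2)^R\mu'^R(\omega)$ copies of each pair $(w,\omega)\in W\times\Omega^R$; this number is an integer. Write $(\omega\circ\pi)_j=\omega_{\pi(j)}$. The constraints are all possible outcomes of the following experiment.

1. Pick a uniform box $\mathbf I$, a uniform $u\in U$, and independent uniform edges $uw_1,\dots,uw_s$ at $u$.
2. Pick $(\omega^1,\dots,\omega^s)\sim\nu_{\mathbf I}^R$, and erase each $\omega^i$ again to obtain $\tilde\omega^i$.
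3. Let $t_i$ be a uniform copy of $(w_i,\tilde\omega^i\circ\pi_{uw_i})$, independently for each $i$. Output $(t_i,I_i)_{i\in[s]}$.

The instance has polynomial size, since $s,q,R$ are constants.

*The YES case.* Call a copy $t$ of $(w,\omega)$ *good* if $w\in W'$ and $\omega_{\Lambda(w)}\ne*$. For good $t$, let $X_{i,t}$ consist of the $q$ elements of $[N]$ congruent to $\omega_{\Lambda(w)}$ modulo $q$. For other $t$, let $X_{i,t}=[N]$. At most a $3/N$ fraction of the names are not good, so the cost is at most $s(q+3)$.

A constraint with a name that is not good is satisfied. If all its names are good, then the residue of $t_i$ is $\tilde\omega^i_{\Lambda(u)}=y+c_i$ for a common $y\in\{0,\dots,q-1\}$. Choose $i$ with $\sum_{j<i}|I_j|\le y<\sum_{j\le i}|I_j|$. Then the integer $y+c_i$ lies in $I_i$, so the constraint is satisfied.

*The NO case.* Let $X$ be a selection of cost at most $C_0-1$. By Markov's inequality, at least a $1/C_0$ fraction of the names have $\sum_i|X_{i,t}|<C_0$. So there is a set $A$ of such names, with $|A|\ge\beta|T|$, on which the tuple $(X_{1,t},\dots,X_{s,t})$ is constant. By Lemma 7, this tuple fails to hit some box $\mathbf I$.

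Let $g_w(\omega)$ be the probability that a uniform copy of $(w,\tilde\omega)$ is in $A$, where $\tilde\omega$ is obtained by erasing $\omega$. We view $g_w$ as a function on $(\Omega^R,\mu^R)$. It is an average $\mathbb E_Z\varphi_Z$ over the set $Z$ of erased positions, where $\varphi_Z$ has values in $[0,1]$ and does not depend on the coordinates in $Z$. Thus $\varphi_Z^{=S}=0$ unless $S\cap Z=\emptyset$, and Cauchy–Schwarz gives
$$\|g_w^{=S}\|_2^2\le(1-1/N)^{|S|}\,\mathbb E_Z\|\varphi_Z^{=S}\|_2^2 .$$
Since $m(1-1/N)^m\le N$ for all $m$, the influences of $g_w$ sum to at most $N$.

For $u\in U$, let $g_u(\omega)$ be the average of $g_w(\omega\circ\pi_{uw})$ over the edges $uw$. We claim that at most a $\beta/4$ fraction of the $g_u$ have an influence above $\tau$.

Suppose not. Label each such $u$ by a coordinate $j$ with $\mathrm{Inf}_j(g_u)>\tau$. Label each $w$ by a random one of its at most $2N/\tau$ coordinates of influence at least $\tau/2$, if it has any. By convexity, at least a $\tau/2$ fraction of the edges at such a $u$ have $\mathrm{Inf}_{\pi_{uw}^{-1}(j)}(g_w)\ge\tau/2$. The expected fraction of satisfied edges is therefore at least $\beta\tau^2/(16N)>\zeta$, a contradiction.

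The average of $\mathbb Eg_u$ over $u$ is $|A|/|T|\ge\beta$, so at least a $\beta/2$ fraction of the $u$ have $\mathbb Eg_u\ge\beta/2$. Hence Theorem 4 applies to at least a $\beta/4$ fraction of the $g_u$. Given $\mathbf I$ and $u$, the probability that all $t_i$ lie in $A$ is $\mathbb E\prod_ig_u(\omega^i)$. So $X$ violates the random constraint with probability at least $\gamma_0=\beta\Gamma/(4b)$, where $b$ is the number of boxes.

It follows that every selection $X$ satisfies
$$\mathrm{cost}(X)+\frac{C_0}{\gamma_0}\Pr[X\text{ violates the random constraint}]\ge C_0-1 .$$
Put $\gamma=\gamma_0/C_0$. Taking expectations, every $(C,\gamma)$-lottery has $C\ge C_0-2>s^2q-3s^3$. ∎

**Aligning the intervals.** Write $[p,p')=\{p,\dots,p'-1\}$. A *ruler* is a sequence $\rho_1<\dots<\rho_{3N+1}$ in $[M]$. It gives each $a\in[N]$ a *block* $[\rho_{3a-2},\rho_{3a+1})$ and a *mark* $\rho_{3a-1}$. Its *span* is $[\rho_1,\rho_{3N+1})$.

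An interval $J=[p,p')$ of $[M]$ *represents* the interval $I=\{a,\dots,b\}$ on $\rho$ if
$$\rho_{3a-2}\le p\le\rho_{3a-1}\quad\text{and}\quad\rho_{3b}\le p'\le\rho_{3b+1}.$$
In that case $J$ contains the marks of all elements of $I$, and it is contained in the union of their blocks.

The next lemma is related to the random increasing sequences with indistinguishable subsequences of [15, 12].

**Lemma 9.** *For all $N$ and $\eta>0$ there are an $M$ and a nonempty finite multiset $\mathcal P$ of rulers in $[M]$ with the following property. For every family $\mathcal U$ of intervals of $[M]$ and every interval $I$ of $[N]$,*
$$\Pr_{\rho\in\mathcal P}\big[\text{the span of }\rho\text{ is in }\mathcal U,\text{ but no member of }\mathcal U\text{ represents }I\text{ on }\rho\big]\le\eta .$$

*Proof.* Consider the zero-sum game in which one player picks $\rho$, the other picks $(\mathcal U,I)$, and the payoff is the indicator of this event. The payoff matrix is finite and rational. By the minimax theorem, it suffices to find, for each distribution on pairs $(\mathcal U,I)$, one ruler for which the event has probability at most $\eta$.

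Fix such a distribution. For an interval $I$ and $u_1<u_2<u_3<u_4$ in $[M]$, let $\varphi_I(u_1,u_2,u_3,u_4)$ be the probability of the following event: the chosen interval is $I$, and $\mathcal U$ contains some $[p,p')$ with $u_1\le p\le u_2$ and $u_3\le p'\le u_4$.

Color each $4$-subset of $[M]$ by the vector $(\lfloor N^2\varphi_I/\eta\rfloor)_I$. The number of colors is bounded in terms of $N$ and $\eta$. By Ramsey's theorem, for some $M=M(N,\eta)$ there is always a ruler $\rho$ all of whose $4$-subsets have the same color.

For $I=\{a,\dots,b\}$, compare
$$u=(\rho_{3a-2},\rho_{3a-1},\rho_{3b},\rho_{3b+1})\quad\text{and}\quad u^+=(\rho_1,\rho_{3a-1},\rho_{3b},\rho_{3N+1}).$$
Suppose $I$ is the chosen interval. The event for $u$ says that some member of $\mathcal U$ represents $I$, and it implies the event for $u^+$. The event for $u^+$ also holds whenever the span is in $\mathcal U$. So the probability that $I$ is chosen and the event of the lemma occurs is at most $\varphi_I(u^+)-\varphi_I(u)\le\eta/N^2$. Summing over the at most $N^2$ intervals $I$ finishes the proof. ∎

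**Proposition 10.** *For all $N$ and $\gamma\in(0,1)$ there are $M$, $\gamma'\in(0,1)$, and a polynomial-time map from track instances $\mathcal I$ of length $N$ to aligned instances $\mathcal I'$ of length $M$, such that for every $C$:*

*(a) if $\mathcal I$ has a feasible selection of cost $C$, then so does $\mathcal I'$;*

*(b) if $\mathcal I'$ has a $(C,\gamma')$-lottery, then $\mathcal I$ has a $(C,\gamma)$-lottery.*

*Proof.* Apply Lemma 9 with $\eta=\gamma/(2s)$, and put $\gamma'=\gamma/(2M^2|\mathcal P|^s)$. The set of names of $\mathcal I'$ is $T\times\mathcal P$.

Consider a constraint $(t_i,I_i)_i$ of $\mathcal I$. For every interval $J$ of $[M]$ and all $\rho^1,\dots,\rho^s\in\mathcal P$ such that $J$ represents $I_i$ on $\rho^i$ for each $i$, add the *derived* constraint $((t_i,\rho^i),J)_i$. Each constraint has at most $M^2|\mathcal P|^s$ derived constraints.

For (a), select on track $(i,(t,\rho))$ the marks on $\rho$ of the elements of $X_{i,t}$.

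For (b), draw $X'$ from the given lottery and, independently, a single uniform $\rho\in\mathcal P$. Let $X_{i,t}$ be the set of those $a$ whose block on $\rho$ meets $X'_{i,(t,\rho)}$. The blocks are disjoint, so the expected cost is at most $C$.

Fix a constraint $(t_i,I_i)_i$. With probability at least $1-\gamma/2$, the selection $X'$ satisfies all its derived constraints. Fix such an $X'$. Let $\mathcal U_i$ be the family of intervals $J$ of $[M]$ such that $X'_{i,(t_i,\rho')}$ meets $J$ for *every* $\rho'\in\mathcal P$ on which $J$ represents $I_i$.

Every interval $J$ lies in some $\mathcal U_i$. Otherwise, the $s$ rulers witnessing the failures would give a violated derived constraint. In particular, the span of $\rho$ lies in some $\mathcal U_i$. The families $\mathcal U_i$ do not depend on $\rho$, so Lemma 9 applies to each of them. Thus, with probability at least $1-s\eta=1-\gamma/2$, some $\mathcal U_i$ contains a $J$ that represents $I_i$ on $\rho$. Then $X'_{i,(t_i,\rho)}$ meets $J$, and hence $X_{i,t_i}$ meets $I_i$. ∎

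**Projecting a grid.** We now work in the plane. Fix distinct integers $\lambda_1,\dots,\lambda_s$ and put $L_i(x,y)=x+\lambda_iy$. The admissible lines are the level sets of the $L_i$. For $z=(z_1,\dots,z_s)$, write $z_{-i}$ for $z$ without its $i$-th coordinate.

Generic projections of high-dimensional grids are a familiar device; see for instance [1]. We need one that also controls the lines that are not admissible.

**Lemma 11.** *Fix $M$. Given $H$, one can compute in time polynomial in $H$ integer points $P(z)$, for $z\in[H]^s$, with the following properties. Let $S(z)$ be the horizontal segment from $P(z)$ to $P(z)+(M+1,0)$.*

*(a) The value $L_i(P(z))$ depends only on $z_{-i}$, and different $z_{-i}$ give values at distance at least $M+1$.*

*(b) Suppose a line $\ell$ meets $S(z)$ for at least three $z$. Then there are an $i\in[s]$ and an integer $a$ such that all these $z$ have the same $z_{-i}$, and, for all but one of them, $\ell\cap S(z)$ is a single point $P(z)+(o,0)$ with $|o-a|<3/4$.*

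*Proof.* Put $\mathbf d_j=(-\lambda_j,1)$ and $P(z)=\sum_j\xi_{j,z_j}\mathbf d_j$. We first treat the $sH$ numbers $\xi_{j,c}$ as indeterminates. Since $L_i(\mathbf d_j)=\lambda_i-\lambda_j$, the linear form $L_i(P(z)-P(z'))$ is zero exactly when $z_{-i}=z'_{-i}$.

For distinct $z,z',z''$, put $u_j=\xi_{j,z'_j}-\xi_{j,z_j}$ and $v_j=\xi_{j,z''_j}-\xi_{j,z_j}$. Then
$$\det\big(P(z')-P(z),\,P(z'')-P(z)\big)=\sum_{j<l}\det(\mathbf d_j,\mathbf d_l)\,(u_jv_l-u_lv_j).$$
Different terms involve different monomials, and $\det(\mathbf d_j,\mathbf d_l)\ne0$. So if this polynomial is zero, then $v=\psi u$ for a nonzero rational function $\psi$.

Suppose that $u_j\ne0$ and $u_l\ne0$ for some $j\ne l$. Then $\psi=v_j/u_j=v_l/u_l$ is constant, because the two quotients have no indeterminate in common. Comparing the coefficients of $\xi_{j,z_j}$ gives $\psi=1$, so $z'=z''$, a contradiction. Hence the determinant is a nonzero polynomial unless $z,z',z''$ agree outside a single coordinate.

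All these linear and quadratic forms have integer coefficients, whose absolute values sum to at most a constant. Let $B$ be an integer larger than this constant and than $4M+5$. Give the $m$-th indeterminate the value $B^{3sHm^2+m}$. The sum of the exponents for $m$ and $m'$ determines $m+m'$ and $m^2+m'^2$, and hence $\{m,m'\}$. So the monomials of each form take distinct powers of $B$ as values, and every nonzero form evaluates to a nonzero integer.

Let $y^*$ be the largest $y$-coordinate of the resulting points; all their $y$-coordinates are positive. Multiply all the $\xi_{j,c}$ by $\Delta=4(M+1)y^*$. The numbers have polynomially many bits, and (a) holds.

Every nonzero determinant now has absolute value at least $\Delta^2$. Moving its three points horizontally by at most $M+1$ changes it by at most $3(M+1)\Delta y^*<\Delta^2$. So if $\ell$ meets three of the segments, their indices agree outside a single coordinate $i$. Any two of the indices determine $i$, so all segments met by $\ell$ share $z_{-i}$.

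These segments are at different heights, so $\ell$ is not horizontal. It meets $S(z)$ at the offset $o=\alpha+\alpha'\xi_{i,z_i}$, for some $\alpha,\alpha'$ that depend only on $\ell$. Let $\xi^*$ be the largest of the values $\xi_{i,z_i}$ that occur, and let $\xi$ be any other. Then $\xi^*\ge B\xi$. Both offsets lie in $[0,M+1]$, so $|\alpha'|(B-1)\xi\le M+1$, and hence $|\alpha'\xi|<1/4$. Take $a$ to be an integer nearest to $\alpha$. ∎

**Drawing an aligned instance.**

**Proposition 12.** *Fix $M$ and $\gamma\in(0,1)$. There is a polynomial-time map from aligned instances $\mathcal I$ of length $M$ to sets $\mathcal R,\mathcal B\subseteq\mathbb Q^2$ and a positive integer $K$, such that no admissible line contains two of the points and, for every $C$:*

*(a) if $\mathcal I$ has a feasible selection of cost $C$, then at most $(C+s)K$ admissible lines isolate the points;*

*(b) if at most $CK$ arbitrary lines separate $\mathcal R$ from $\mathcal B$, then $\mathcal I$ has a $(C+\gamma,\gamma)$-lottery.*

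*Proof.* Put $\delta=\gamma/(2sM2^M)$. Choose a constant $\eta$ that is small enough for Lemma 6 with parameters $s-1$ and $\delta$, and that satisfies $(2sM+1)\eta\le\gamma/2$. Let $Q\ge2$ be the least power of two that is at least $|T|$ and at least the number of constraints. Identify $T$, and separately the set of constraints, with subsets of $[Q]$. Take $Y$, $h_{s-1}$ and $h_s$ from Lemma 5.

Consider matrices $z$ over $Y$ with rows $1,\dots,s$ and columns $0,\dots,s$. There are $H=|Y|^{s+1}$ possible rows, so we view $z$ as an element of $[H]^s$, and $z_{-i}$ is $z$ without row $i$. Take the points $P(z)$ from Lemma 11, and define
$$\theta_i(z)=h_{s-1}(\text{column }i\text{ without its }i\text{-th entry}),\qquad\kappa(z)=h_s(\text{column }0).$$
For uniform $z$, these $s+1$ values are independent and uniform in $[Q]$.

A *strip* is a pair $(i,z_{-i})$. Its *base* is the integer $L_i(P(z))$. If $\theta_i(z)\in T$, the strip *carries* the track $(i,\theta_i(z))$. Both notions depend only on $z_{-i}$. Each track is carried by exactly $H^{s-1}/Q$ strips. Put $K=|T|H^{s-1}/Q$.

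Call $z$ *active* for the constraint $e=(t_i,J)_i$ if $\kappa(z)=e$ and $\theta_i(z)=t_i$ for all $i$. A matrix is active for at most one constraint. For each active $z$, place a red and a blue point at
$$P(z)+(\min J-\epsilon_z,\,0)\qquad\text{and}\qquad P(z)+(\max J+\epsilon_z,\,0),$$
where the $\epsilon_z\in(0,1/4)$ are distinct rationals. Both points lie in the interior of $S(z)$. The values of each $L_i$ on the points are non-integers with distinct fractional parts. The construction takes polynomial time.

**A feasible selection gives few lines.** Let $X$ be feasible, of cost $C$. For each strip that carries a track $(i,t)$ and has base $c$, take the *guard line* $L_i=c$ and the lines $L_i=c+a$ for $a\in X_{i,t}$. These are at most $(C+s)K$ lines, and they avoid the points.

Two different active matrices differ in some row, so they give different strips in every direction $i$ other than that row. By Lemma 11(a), the guard line of the strip with the larger base separates their points. Now let $z$ be active for $(t_i,J)_i$. There are $i$ and $a\in X_{i,t_i}\cap J$, and the line $L_i=L_i(P(z))+a$ separates the two points of $z$. This proves (a).

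**Few lines give a lottery.** Let $\mathcal L$ be a separating set of at most $CK$ lines. If $C\ge sM$, selecting everything proves (b). So assume $|\mathcal L|\le sMK\le sMH^{s-1}$.

Assign each line that meets at least three segments to the strip $(i,z_{-i})$ and the position $a$ given by Lemma 11(b). Let $f_i(z)\subseteq[M]$ be the set of positions in $[M]$ assigned to the strip $(i,z_{-i})$. Then $f_i$ does not depend on row $i$, and
$$\sum_i\sum_{z_{-i}}|f_i(z)|\le|\mathcal L|.\tag{1}$$

Let $z$ be active for a constraint with interval $J$. Some $\ell\in\mathcal L$ crosses $S(z)$ at an offset strictly between $\min J-1/4$ and $\max J+1/4$. Unless $\ell$ meets at most two segments, or $z$ is the exception in Lemma 11(b), the position of $\ell$ lies in $J$. Therefore:
$$\text{for all but at most }2|\mathcal L|\text{ active }z,\text{ some }f_i(z)\text{ meets the interval of }z.\tag{2}$$

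We next define the lottery. Consider a track $(i,t)$, and fix the entries that are in neither row $i$ nor column $i$. Then $f_i$ becomes a map from $Y^{s-1}$ to $2^{[M]}$, whose arguments are those of $\theta_i$. Apply Lemma 6 to this map, with $h_{s-1}$ and $t$. Doing so for every choice of the fixed entries defines a distribution $g_{i,t}(z,\cdot)$ on $2^{[M]}$ for each $z$. It does not depend on row $i$.

The lottery picks one uniform matrix $z$, and then draws each $X_{i,t}$ independently from $g_{i,t}(z,\cdot)$.

*Cost.* Lemma 6 with the test $G=1$ gives
$$\mathbb E|X_{i,t}|\le\mathbb E\big[\,|f_i|\ \big|\ \theta_i=t\,\big]+M2^M\delta .$$
By (1), the conditional expectations on the right sum to at most $|\mathcal L|Q/H^{s-1}$ over all tracks. So the expected cost is at most $|\mathcal L|/K+sM2^M\delta\le C+\gamma$.

*Violations.* Fix a constraint $e=(t_i,J)_i$, and put
$$A_i(z)=Q\,\mathbf 1[\theta_i(z)=t_i]\;\mathbf 1[f_i(z)\cap J=\emptyset],\qquad A_i'(z)=\sum_{\sigma:\ \sigma\cap J=\emptyset}g_{i,t_i}(z,\sigma).$$
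Neither function depends on row $i$, and $0\le A'_i\le1$. The lottery violates $e$ with probability $\mathbb E\prod_iA_i'$. By (2), and since $H\ge(Q/\eta)^{s+1}$,
$$\mathbb E\Big[Q\,\mathbf 1_{\kappa=e}\prod_iA_i\Big]\le Q^{s+1}\,\frac{2|\mathcal L|}{H^s}\le\frac{2sMQ^{s+1}}{H}\le2sM\eta .$$

We first remove the factor $Q\mathbf 1_{\kappa=e}$. Fix columns $1,\dots,s$. Then $\prod_iA_i$ is the constant $\prod_iQ\mathbf 1_{\theta_i=t_i}$ times a test in column $0$. Over the choice of the fixed columns, this nonnegative constant has mean $1$. As $h_s$ is $\eta$-hidden, we get
$$\mathbb E\prod_iA_i\le(2sM+1)\eta\le\gamma/2 .$$

We now replace $A_i$ by $A'_i$ for $i=1,\dots,s$ in turn. At step $i$, fix all entries except the $s-1$ arguments of $\theta_i$. The other factors are $A'_j$ for $j<i$ and $A_j$ for $j>i$. The factor with index $j$ does not depend on the argument in row $j$. Also, $\theta_j$ is now fixed for $j\ne i$, since it reads column $j$. So the product of the other factors is the constant $\prod_{j>i}Q\mathbf 1_{\theta_j=t_j}$ times a test on $Y^{s-1}$, and this constant again has mean $1$.

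By Lemma 6, summed over the sets $\sigma$ disjoint from $J$, step $i$ changes the expectation by at most $2^M\delta$. Hence
$$\mathbb E\prod_iA'_i\le\gamma/2+s2^M\delta\le\gamma .$$
This proves (b). ∎

**Putting the pieces together.**

*Proof of Theorem 1.* Choose $\mathbf e,\mathbf e'\in\mathbb Q^d$ such that $\langle\mathbf v,\mathbf e\rangle\ne0$ for all $\mathbf v\in D$, and such that the $s$ ratios $\langle\mathbf v,\mathbf e'\rangle/\langle\mathbf v,\mathbf e\rangle$ are distinct. This is possible because the vectors of $D$ are pairwise non-parallel, so only finitely many nonzero polynomials have to be nonzero at $(\mathbf e,\mathbf e')$. Scale $\mathbf e'$ to make the ratios integers $\lambda_1,\dots,\lambda_s$.

We place all points in the plane $\{x\mathbf e+y\mathbf e'\}$. The admissible hyperplanes cut this plane exactly in the level sets of the $L_i$. Any hyperplane that avoids the points cuts it in a line or not at all. So it suffices to treat the planar problem.

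Choose $q\ge4s^2$ with
$$s^2q-3s^3-1\ge(s-\varepsilon)\,s(q+4).$$
Take $\gamma$ and a track instance from Proposition 8; we may assume $\gamma<1$. Apply Proposition 10, which gives $M$, $\gamma'$ and an aligned instance. Then apply Proposition 12 with $M$ and $\gamma'$, and put $k=s(q+4)K$.

In the YES case, the aligned instance has a feasible selection of cost at most $s(q+3)$. So at most $k$ admissible lines isolate the points.

In the NO case, suppose that at most $(s-\varepsilon)k\le(s^2q-3s^3-1)K$ lines separate $\mathcal R$ from $\mathcal B$. Then the aligned instance has an $(s^2q-3s^3,\gamma')$-lottery. So the original instance has an $(s^2q-3s^3,\gamma)$-lottery, a contradiction. ∎

## 4 The matching algorithm

The following is the rounding of [11, 6], stated for an arbitrary set $D$.

**Proposition 13.** *$D$-Red-Blue Separation and $D$-Point Separation have polynomial-time $s$-approximation algorithms.*

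*Proof.* For each $\mathbf v\in D$, take one candidate hyperplane between every two consecutive values of $\langle\mathbf v,\cdot\rangle$ on the input. Every solution can be moved onto these candidates. Solve the linear program that puts nonnegative weights of minimum total on the candidates, so that each pair to be separated is separated by weight at least $1$. If it is infeasible, there is no solution.

Assign each pair to a direction that gives it weight at least $1/s$. In one direction, the candidates that separate a pair form an interval. The greedy algorithm hits all assigned intervals with as many candidates as there are intervals in some pairwise disjoint subfamily. That number is at most $s$ times the weight of the direction. Summing over the directions proves the claim. ∎

*Proof of Corollary 2.* In each variant, a YES-instance of Theorem 1 has optimum at most $k$, and a NO-instance has optimum above $(s-\varepsilon)k$. This gives the lower bounds. Proposition 13 gives the upper bounds when the directions are prescribed.

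Suppose that the algorithm may choose the $s$ slopes. The directions spanned by pairs of the $n$ input points cut the circle of directions into $O(n^2)$ open arcs. A small rotation moves all slopes of a solution into these arcs, and two slopes in the same arc induce the same bipartitions of the points. So we pick one rational slope in each arc, apply Proposition 13 to every set of at most $s$ of them, and keep the best solution. ∎

## 5 Open problems

The track length given by Ramsey's theorem grows very quickly as $\varepsilon$ tends to $0$, so our proof says little about lower-order terms. Is there a polynomial-time algorithm for axis-parallel lines with ratio $2-1/(\log n)^{O(1)}$? It would also be interesting to find the best ratio for points in convex position, and the best ratio for three slopes when time $f(k)\,n^{O(1)}$ is allowed.
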